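\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage{times}
\usepackage{paralist}

\newtheorem{The}{Theorem}[section]
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[The]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}
\newtheorem{ex}[The]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Exact controllability of the Lax-Oleinik evolution]{Exact controllability of the Lax-Oleinik evolution by two Fourier modes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35F21, 93B05, 49L25, 34M35}
\keywords{Herglotz' variational principle, Hamilton-Jacobi equation, exact controllability, movable singularity.}

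\begin{document}

\begin{abstract}
We prove that the Lax-Oleinik evolution of the Hamilton-Jacobi equation
\begin{align*}
D_tu+\tfrac12|D_xu|^2+\lambda u+a(t)\cos x+b(t)\sin x+c(t)=0
\end{align*}
on the circle is globally and exactly controllable between real-analytic states, in arbitrarily short time, by smooth functions $a,b,c$. The solution stays smooth, and the map joining the two ends of the minimizers of Herglotz' variational problem can be prescribed as well. The proof uses the monodromy of the Herglotz equation around its movable singularities in complex time. As applications, we obtain the exact controllability of the inviscid Burgers equation by two Fourier modes, and we realize every orientation-preserving analytic circle diffeomorphism on an invariant graph of a periodically driven pendulum.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}

Let $L=L(t,x,v,r)$ be a Lagrangian and let $\phi$ be a continuous function. In Herglotz' variational principle, the cost of a curve $\xi:[0,t]\to\R$ is the terminal value of the solution of
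\begin{equation}\label{eq:Cara}
\dot u_\xi=L(\cdot,\xi,\dot\xi,u_\xi),\qquad u_\xi(0)=\phi(\xi(0)),
\end{equation}
and the {\em Lax-Oleinik evolution} of $\phi$ is
\begin{align*}
(\mathbf T^t_0\phi)(x)=\inf\{u_\xi(t):\xi(t)=x\}.
\end{align*}
Cannarsa, Cheng, Jin, Wang and Yan \cite{CCJWY} proved, for time-dependent $L$, that minimizers exist and solve the Herglotz equation, and that $\mathbf T^t_0\phi$ is a viscosity solution of the associated Hamilton-Jacobi equation (see also \cite{WWY}).

Once $L$ depends on time, it is natural to treat this dependence as a control and to ask {\em which functions the evolution can produce}. When the equation is fixed and the initial datum varies, the range of the evolution has been studied in \cite{ACN,EZ}. In this paper the initial datum is fixed, and we may only vary finitely many Fourier coefficients of the potential. All the other modes have to be reached through the nonlinearity.

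\subsection{Assumptions on $L$}

Let $\TT=\R/2\pi\Z$. For a nonempty finite set $\mathcal K$ of positive integers, put
\begin{align*}
\mathcal E=\operatorname{span}_\R\{1,\ \cos kx,\ \sin kx:\ k\in\mathcal K\}.
\end{align*}
A {\em control of duration $T$} is an element $V$ of $C^\infty_c((0,T),\mathcal E)$. We assume the following.
\begin{enumerate}[(V1)]
\item $L(t,x,v,r)=\frac12v^2-V(t,x)-\lambda r$, where $\lambda\in\R$ is given and $V$ is a control.
\item The greatest common divisor of $\mathcal K$ is $1$.
\end{enumerate}
This is the Duffing-type model of \cite{CCJWY}, and the main case is $\mathcal K=\{1\}$. The Herglotz equation is $\ddot x+\lambda\dot x+V_x(t,x)=0$, and the Hamilton-Jacobi equation is
\begin{equation}\label{eq:HJ}\tag{HJ}
D_tu+\tfrac12|D_xu|^2+\lambda u+V(t,x)=0,\qquad x\in\TT.
\end{equation}

\begin{Rem}\label{rem:gcd}
If the greatest common divisor is $q>1$, then $\mathbf T^t_00$ has period $2\pi/q$ for every control. So (V2) is necessary even for approximate controllability.
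\end{Rem}

\subsection{Exact controllability}

We write $C^\omega(\TT)$ for the real-analytic functions on $\TT$, and $\mathcal G^\omega$ for the set of real-analytic $g:\R\to\R$ with $g'>0$ and $g(y+2\pi)=g(y)+2\pi$.

\begin{The}\label{main}
Suppose {\rm (V1)} and {\rm (V2)} are satisfied. Let $T>0$, $\phi_0,\phi_1\in C^\omega(\TT)$ and $g\in\mathcal G^\omega$. Then there is a control $V$ of duration $T$ such that
\begin{enumerate}[\rm (a)]
\item $u(t,x)=(\mathbf T^t_0\phi_0)(x)$ is a $C^\infty$ solution of \eqref{eq:HJ} on $[0,T]\times\TT$;
\item $\mathbf T^T_0\phi_0=\phi_1$;
\item for every $y\in\R$ there is a unique minimizer $\xi$ for $(\mathbf T^T_0\phi_0)(g(y))$, and $\xi(0)=y$.
\end{enumerate}
\end{The}

There is no restriction on the size of the data or on their radius of analyticity. The class of targets cannot be enlarged within $C^2$: the $C^2$ functions which can be reached from an analytic datum are exactly the analytic ones (Corollary \ref{cor:sharp}).

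Control by finitely many Fourier modes goes back to Agrachev and Sarychev \cite{AS06}. Their saturation method gives approximate controllability and exact controllability of finite-dimensional projections. See \cite{Sh18} for the viscous Burgers equation and \cite{Nersisyan,Ne15} for densities and Lagrangian trajectories. The closest work to ours is that of Kazandjian, Pozzoli and Sigalotti \cite{KPS}. For mechanical Hamiltonians on tori with trigonometric controls, they prove small-time approximate controllability of the Liouville equation and exact controllability of {\em finitely many} trajectories. Theorem \ref{main} steers a {\em continuum} of trajectories exactly. For such ensembles the general theory in \cite{AS20} gives approximate steering.

There are well-known obstructions to exact results. Shirikyan \cite{Sh08} showed that the Euler equations are not exactly controllable in H\"older spaces by any finite-dimensional force. For the Bloch ensemble, there are arbitrarily small analytic targets which cannot be reached under a prescribed bound on the control \cite{BCR}. On the positive side, exact controllability in analytic classes is known for boundary controls \cite{LRR}. Nersesyan \cite{Ne26} has recently proved global exact controllability for bilinear Schr\"odinger equations, with a moment problem as the local step. In our setting the linearization at $u=0$ only reaches the finite-dimensional space $\mathcal E$, and a different local step is needed.

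\subsection{Herglotz equation in complex time}

The proof occupies Section \ref{sec:char}. We view the graph of $D_xu$ as a holomorphic curve, parameterized by $\theta$ in a strip around the real axis, and we proceed as follows.
\begin{enumerate}[(1)]
\item The high Fourier modes of a bounded holomorphic function are concentrated near the boundary of the strip. By saturation, we deform the curve into a rotating solution of the pendulum equation, in such a way that the trajectories issued from a small boundary arc blow up at complex times $\tau(\theta)$ close to the real axis.
\item We add a small forcing $F$, holomorphic in time. This makes the singularities logarithmic, as is familiar from the Painlev\'e analysis of forced oscillators \cite{FLT}. Continuation around the singularity changes the curve by a nonzero multiple of the {\em point value} $F(\tau(\theta))$, up to lower order terms. Hence one function of time acts on all the high modes near the arc, at a cost which does not depend on the frequency.
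\item Finitely many such blocks cover the boundary, and the low modes are handled by saturation. We split the error among the blocks with Vitushkin's localization operator (see \cite{Gamelin}), and remove it by an iteration on shrinking strips in the manner of Kolmogorov.
\end{enumerate}
The saturation argument adapts the known technique of large impulses separated by short free motions \cite{DN,BP,KPS} to complex domains. The use of the monodromy in (2) as a control mechanism is, to our knowledge, new.

\subsection{Burgers equation and time-periodic solutions}

Differentiating \eqref{eq:HJ} in $x$, we find that two Fourier modes control the inviscid Burgers equation exactly, together with a density transported by it (Corollary \ref{cor:Burgers}). Taking $\phi_0=\phi_1$, we obtain time-periodic solutions with prescribed dynamics of the minimizers (Corollary \ref{cor:periodic}).

\begin{ex}
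For $\mathcal K=\{1\}$ the Herglotz equation is
\begin{equation}\label{eq:pivot}
\ddot x+\lambda\dot x=a(t)\sin x-b(t)\cos x.
\end{equation}
It describes a pendulum whose pivot moves in the plane. Place one pendulum at rest at every angle $y$. By Theorem \ref{main} with $\phi_0=\phi_1=0$, a single choice of $a$ and $b$ brings each of them to rest exactly at $g(y)$, and no two of them meet on the way.
\end{ex}

Our result is confined to one space dimension and to the Lagrangians in (V1), and we give no estimate of the size of the control. We do not know whether it holds on $\TT^n$ for $n\geqslant2$.

The rest of the paper has two sections and two appendices. Section \ref{sec:char} proves the exact controllability of the characteristics. Section \ref{sec:app} deduces Theorem \ref{main} and its corollaries. Appendix \ref{app:facts} recalls some classical facts, and Appendix \ref{app:approx} contains the saturation argument.

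\section{Exact controllability of the characteristics}\label{sec:char}

In this section $\lambda=0$, and we study the system
\begin{equation}\label{eq:Ham}
\dot x=p,\qquad\dot p=-V_x(t,x).
\end{equation}

\begin{The}\label{thm:char}
Suppose {\rm (V2)} is satisfied, and let $T,\phi_0,\phi_1,g$ be as in Theorem \ref{main}. There is a control of duration $T$ such that the solution $(x,p)(t,\theta)$ of \eqref{eq:Ham} starting at $(\theta,\phi_0'(\theta))$ satisfies $\partial_\theta x>0$ on $[0,T]\times\R$ and
\begin{align*}
x(T,\theta)=g(\theta),\qquad p(T,\theta)=\phi_1'(g(\theta)),\qquad\theta\in\R.
\end{align*}
\end{The}

We set $S_r=\{\theta\in\CC:|\im\theta|<r\}$, and we write $[f]$ for the mean of a periodic function over $[0,2\pi]$. A holomorphic map is called {\em real} if it commutes with complex conjugation. For $2\pi$-periodic sets, compactness is understood modulo $2\pi$.

\subsection{Moves and their approximation}

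An {\em annulus} is a set $h(S_r)$, where $h$ is real, holomorphic and injective, and $h(\theta)-\theta$ is $2\pi$-periodic. Let $\zeta$ be a parameter in a ball $Z$ centered at the origin of a finite-dimensional complex space. It may be absent.

\begin{defn}
A {\em move} on an annulus $\Omega$ is a map
\begin{align*}
\Psi(x,p,\zeta)=\Big(h(x,\zeta),\ \frac{p+q(x,\zeta)}{\partial_xh(x,\zeta)}\Big),
\end{align*}
where $h$ and $q$ are real and holomorphic on $\Omega\times Z$, $h(\cdot,\zeta)$ is injective, $h-x$ and $q$ are $2\pi$-periodic in $x$, and $[q]=0$.
\end{defn}

Compositions and inverses of moves are moves on suitable annuli. A move is determined by the image of the {\em flat curve} $\theta\mapsto(\theta,0)$.

\begin{Pro}\label{pro:approx}
Suppose {\rm (V2)} is satisfied. Let $\Psi$ be a move on $\Omega$ and let $\Sigma\subset\Omega$ be compact. There is a closed ball $Z'\subset Z$ about $0$ with the following property. For all $\varepsilon,M>0$ there is a control of duration $T'\leqslant\varepsilon$, polynomial in $\zeta$ and real for real $\zeta$, whose flow $(x_t,p_t)$, $0\leqslant t\leqslant T'$, is defined and holomorphic near $\mathcal C=\Sigma\times\{|p|\leqslant M\}\times Z'$, and satisfies
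\begin{enumerate}[\rm (a)]
\item $|(x_{T'},p_{T'})-\Psi|\leqslant\varepsilon$ on $\mathcal C$;
\item $\partial_xx_t+m\,\partial_px_t>0$ at the real points of $\mathcal C$, for $m\in[-M,M]$ and $t\in[0,T']$.
\end{enumerate}
\end{Pro}

The proof is in Appendix \ref{app:approx}. We call such a control an {\em $\varepsilon$-approximation} of $\Psi$. Property (b) says that a real graph of slope at most $M$ remains a graph.

\subsection{Passage around a movable singularity}

Consider the forced pendulum
\begin{equation}\label{eq:pend}
\ddot X=-\sin X+F(t),
\end{equation}
where $F$ is holomorphic on an open set $D\ni0$. We set $\|F\|_D=\sup_D(|F|+|F'|+|F''|)$ and $G=iF/2$. The function $s=-2ie^{iX/2}$ satisfies $s\ddot s=\dot s^2-1+s^4/16+Gs^2$. So \eqref{eq:pend} is equivalent to
\begin{equation}\label{eq:sz}
\dot s=1+s^2z,\qquad\dot z=\frac{G(t)}{s}+s\Big(\frac1{16}-z^2\Big),
\end{equation}
where the first equation defines $z$. We now take $s$ as the independent variable and put $z=\nu+G(t)\log s$. For $Y=(t,\nu)$ we get
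\begin{equation}\label{eq:Y}
\frac{dt}{ds}=\frac1{1+s^2z},\qquad
\frac{d\nu}{ds}=\frac{s\big(\frac1{16}-z^2-G(t)z\big)-G'(t)\log s}{1+s^2z}.
\end{equation}

Let $\varrho>0$ be small and let $\ell=1+|\log|s||$. Suppose that $\|F\|_D\leqslant1$, $|\nu|\leqslant2$, $|s|\leqslant2\varrho$ and $0\leqslant\im\log s\leqslant3\pi$. If $\varrho$ is below an absolute constant $\varrho_0$, then $|s^2z|\leqslant1/20$, and
\begin{equation}\label{eq:integrable}
\text{the right side of \eqref{eq:Y} and its derivatives $\partial_t$, $\partial_\nu$, $s\partial_s$ are $O(\ell^2)$.}
\end{equation}
This bound is integrable at $s=0$. We also take $\varrho_0$ so small that $\nu$ varies by at most $1/4$ along a radius. Fix $\varrho\leqslant\varrho_0$ and define
\begin{align*}
\mathcal N&=\{(s_0,z_0):|s_0-i\varrho|<\varrho/5,\ |z_0+1/2|<1/4\},\\
\mathcal T(\tau)&=\{t:\im(t-\tau)\geqslant|\re(t-\tau)|,\ \im t\leqslant\varrho/2\},\qquad
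\langle f\rangle_\tau=\sup_{t\in\mathcal T(\tau)}|t-\tau|^{1/4}|f(t)|.
\end{align*}

\begin{defn}
Let $y_0=(s_0,z_0)\in\mathcal N$ be the value of $(s,z)$ at $t=0$. We say that $(y_0,F)$ {\em has room $d$} if the corresponding solution of \eqref{eq:Y} exists along the radius from $s_0$ to $0$, with the principal branch of $\log s$, and if $D$ contains the $d$-neighborhood of the triangle $\mathcal T(\tau)$. Here $\tau=\tau(y_0,F)$ is the limit of $t$ as $s\to0$, and is called the {\em singular time}.
\end{defn}

The point of the next lemma is that the constants do not depend on $D$ or $d$.

\begin{Lem}\label{lem:passage}
There are $\eta_1,C>0$, depending only on $\varrho$, such that the following holds if $\|F\|_D\leqslant\eta_1$ and $(y_0,F)$ has room $d\leqslant\varrho$.
\begin{enumerate}[\rm (a)]
\item The solution of \eqref{eq:sz} continues along a keyhole loop based at $t=0$ which winds once counterclockwise around $\tau$. Denote its final value by $\mathcal M(y_0,F)$.
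\item Every pair with $\tilde y_0\in\mathcal N$ and $|\tilde y_0-y_0|+\|\tilde F-F\|_D<d/C$ has room $2d/3$. On this set, $\tau$ and $\mathcal M$ are holomorphic and $C$-Lipschitz.
\item $|\tau(y_0,F)-\tau(y_0,0)|+|\mathcal M-y_0|+|\partial_{y_0}\mathcal M-I|\leqslant C\|F\|_D$.
\item There is a nowhere vanishing holomorphic vector field $w$ on $\mathcal N$, independent of $F$ and tangent to the level sets of $\tau(\cdot,0)$, such that for all $f$ with $\|f\|_D<\infty$
\begin{align*}
|\partial_F\mathcal M\cdot f-f(\tau)\,w(y_0)|\leqslant C\|F\|_D\,|f(\tau)|+C\langle f\rangle_\tau.
\end{align*}
\end{enumerate}
\end{Lem}

\begin{proof}
\noindent\textbf{Step I: The loop.} For small $\eta_1$ the initial value of $\nu$ has modulus less than $1$, so the bound $|\nu|\leqslant2$ holds below. By \eqref{eq:integrable}, $Y$ has a limit $(\tau,\nu_*)$ at $s=0$. Solve \eqref{eq:Y} from this value along the radii with $0\leqslant\im\log s\leqslant3\pi$. These are Carath\'eodory equations with an integrable Lipschitz constant, and on each radius
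\begin{equation}\label{eq:ts}
|t-\tau-s|\leqslant\min\{|s|/19,\ C|s|^3\ell\}.
\end{equation}
Hence the solutions exist for $|s|\leqslant d/2$. Picard's iteration shows that they form a single solution, holomorphic in $\log s$.

Consider the incoming radius $\im\log s=\arg s_0$ and the outgoing radius $\im\log s=\arg s_0+2\pi$. Since $|\arg s_0-\pi/2|<1/4$, \eqref{eq:ts} shows that $t\in\mathcal T(\tau)$ on both of them for $|s|\leqslant|s_0|$. So the outgoing solution reaches $s_0$, at some time $t_1\in\mathcal T(\tau)$. For $F=0$ we have $t_1=0$, and in general $t_1=O(\|F\|_D)$ by Gronwall's inequality. We can therefore continue the solution of \eqref{eq:sz} along the segment $[t_1,0]\subset\mathcal T(\tau)$.

The keyhole consists of the incoming radius, a circle of any radius at most $d/2$, the outgoing radius and this segment. By \eqref{eq:ts}, its image in the $t$-plane winds once around $\tau$. This proves (a).

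\medskip

\noindent\textbf{Step II: Dependence on the data.} Parameterize the two radii by $s/s_0\in[0,1]$. A change of $(y_0,F)$ of size $\epsilon$ changes the initial value of $Y$ by $O(\epsilon)$ and the equation by $O(\epsilon\ell^2)$. The $d$-neighborhood of $\mathcal T(\tau)$ is convex, so \eqref{eq:integrable} and Gronwall's inequality show that $Y$ changes by $O(\epsilon)$. For $\epsilon<d/C$ the new solution thus stays within $d/10$ of the old one. Picard's iteration gives holomorphic dependence, and (b) follows.

The right side of \eqref{eq:Y} and the derivatives in \eqref{eq:integrable} differ from those for $F=0$ by $O(\|F\|_D\ell^2)$, and $\mathcal M(\cdot,0)$ is the identity. Gronwall's inequality, applied to \eqref{eq:Y} and to its variational equation, gives (c).

\medskip

\noindent\textbf{Step III: The residue.} Replace $F$ by $F+f$ in \eqref{eq:sz}, but keep the substitution $z=\nu+G\log s$ with the old $G$. On a fixed keyhole, the only change in \eqref{eq:Y} is the additional term $\frac{if(t)}{2s}\frac{dt}{ds}$ in the second equation. Hence the first variation of $Y$ at the end of the outgoing radius is
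\begin{align*}
\frac i2\int\mathsf R(s)\binom01\frac{f(t)}{s}\,dt,
\end{align*}
where $\mathsf R(s)$ is the transition matrix of the variational equation from $s$ to the end. By \eqref{eq:integrable}, $\mathsf R$ is bounded and $\mathsf R(s)=\mathsf R(0)+O(|s|\ell^2)$. Together with \eqref{eq:ts} this gives
\begin{align*}
\frac{\mathsf R(s)}s=\frac{\mathsf R(0)}{t-\tau}+O(|t-\tau|^{-1/2}).
\end{align*}
Let the radius of the circle tend to $0$. The error term contributes $O(\langle f\rangle_\tau)$, because $|t-\tau|^{-3/4}$ is integrable on the radii. In the main term we close the path by $[t_1,0]$, at a cost $O(\langle f\rangle_\tau)$, and apply Cauchy's formula. The variation is therefore
\begin{align*}
-\pi f(\tau)\,\mathsf R(0)\binom01+O(\langle f\rangle_\tau).
\end{align*}
The effect of $f$ on the final segment is also $O(\langle f\rangle_\tau)$.

For $F=0$, system \eqref{eq:sz} is regular at $s=0$ and transversal to $\{s=0\}$, so $(\tau,\nu_*)$ are local holomorphic coordinates on $\mathcal N$. Put $w=-\pi\,\partial/\partial\nu_*$. By Step II, the coefficient of $f(\tau)$ in $\partial_F\mathcal M\cdot f$ is $w(y_0)+O(\|F\|_D)$. This proves (d).
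\end{proof}

\subsection{The reference pendulum}

Let $Q$ be the rotating solution of $\ddot Q=-\sin Q$ with $Q(0)=0$ and $\dot Q=\sqrt{4+2\cos Q}$. Its properties are listed in Proposition \ref{pro:Q}. In particular $Q(t+2A)=Q(t)+2\pi$, and its singularities are the points of $iB+2A\Z+2iB\Z$, for certain $A,B>0$. Put $\bar v=\frac1{2\pi}\int_0^{2A}\dot Q^2\,dt$.

Fix $k\in\mathcal K$. Let $\sigma_0\in(0,1)$ be so small that $\phi_0$, $g$ and $\phi_1\circ g$ are holomorphic on $S_{\sigma_0}$, with $g$ injective there. Define
\begin{align*}
\psi(\theta)=\frac{Ak}\pi\Big(\theta+2\sigma_0\sum_{n\geqslant1}e^{-n\sigma_0}\frac{\sin n\theta}n\Big),\qquad\theta\in S_{\sigma_0}.
\end{align*}
Its image is a thin strip with long vertical teeth.

\begin{Lem}\label{lem:comb}
If $\sigma_0$ is small enough, then the following holds.
\begin{enumerate}[\rm (a)]
\item $\psi$ is real, odd and injective, and $\re\psi'>0$. For $0<r<\sigma_0$, the maximum of $\im\psi$ on $\overline{S_r}$ is attained only on $ir+2\pi\Z$. There is $\sigma_*<\sigma_0$ with $\psi(i\sigma_*)=iB$.
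\item For some $r_*\in(\sigma_*,\sigma_0)$ there are moves $\Psi_\pm$ on $S_{r_*}$ with
\begin{align*}
\Psi_\pm(\theta,0)=\frac1k\Big(Q\big(\pm\tfrac A2+\psi(\theta)\big)\mp\tfrac A2\bar v,\ \ \dot Q\big(\pm\tfrac A2+\psi(\theta)\big)-\bar v\Big).
\end{align*}
\item The function $\mu(\theta)=k^2\psi'(\theta)^{-2}\int_{-A/2}^{A/2}\dot Q(t+\psi(\theta))^{-2}\,dt$ is holomorphic on $S_{r_*}$, and $\mu(i\sigma_*)\neq0$.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $c=Ak/\pi$ and $q_\pm=e^{-\sigma_0\pm i\theta}$, so that $|q_\pm|<1$. Then
\begin{align*}
\psi=c\theta+ic\sigma_0\big(\log(1-q_+)-\log(1-q_-)\big),\qquad
\psi'=c+c\sigma_0\Big(\frac{q_+}{1-q_+}+\frac{q_-}{1-q_-}\Big).
\end{align*}
Thus $\re\psi'>c(1-\sigma_0)$ on a convex set, and $\psi$ is injective. In particular $\im\psi$ has the sign of $\im\theta$. Moreover
\begin{align*}
\im\psi(\theta_1+i\theta_2)=c\theta_2+2c\sigma_0\sum_{n\geqslant1}n^{-1}e^{-n\sigma_0}\sinh(n\theta_2)\cos(n\theta_1).
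\end{align*}
For $\theta_1=0$ this increases to $+\infty$ as $\theta_2\uparrow\sigma_0$. Assertion (a) follows.

Consider the comb $\mathcal Z=\R\cup(2Ak\Z+i[-B,B])$. We have $|\re(\psi-c\theta)|\leqslant\pi c\sigma_0$. If $\operatorname{dist}(\re\theta,2\pi\Z)\geqslant\sqrt{\sigma_0}$, we also have $\im\psi=O(\sigma_0|\log\sigma_0|)$. Hence $\psi(\overline{S_{\sigma_*}})$ lies in any given periodic neighborhood of $\mathcal Z$ when $\sigma_0$ is small.

By Proposition \ref{pro:Q}, $Q$ is holomorphic near $\mathcal Z\pm A/2$, and it is injective with $\dot Q\neq0$ on each of these two sets. They are compact modulo $2Ak$, so $Q$ is injective on a neighborhood of each. Thus the first component in (b) is injective on a strip slightly wider than $S_{\sigma_*}$. The condition $[q]=0$ reads $\int_0^{2Ak}(\dot Q-\bar v)\dot Q\,dt=0$, which holds by the choice of $\bar v$.

Finally, the integral in (c) avoids the zeros of $\dot Q$, and $\dot Q(t+iB)^2<0$ for $0<|t|\leqslant A/2$.
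\end{proof}

The {\em reference solution} $Q(t+\psi(\theta))$ is singular at $t=\tau^0(\theta):=iB-\psi(\theta)$. We choose $\sigma\in(\sigma_*,r_*)$ close to $\sigma_*$, and set
\begin{align*}
\varrho=\im\psi(i\sigma)-B\in(0,\varrho_0],\qquad\kappa=\psi'(i\sigma)>0,\qquad\DD(b)=\{|\theta-i\sigma|<b\}.
\end{align*}
Thus $\tau^0(i\sigma)=-i\varrho$. We then choose small numbers $b$, $d_*\leqslant\varrho/6$ and $\delta<b/2$, in this order, and put $\Pi=\{|\re\theta|\leqslant\pi,\ 0\leqslant\im\theta\leqslant\sigma+2\delta\}$. By Lemma \ref{lem:comb} and Proposition \ref{pro:Q} (c), we can arrange the following.
\begin{enumerate}[(G1)]
\item The closure of $\DD(2b)$ lies in the upper half of $S_{r_*}$. On it we have $\mu\neq0$, $|\psi'-\kappa|\leqslant\kappa/10$ and $|\tau^0+i\varrho|\leqslant\varrho/10$. The value of $(s,z)$ for the reference solution at $t=0$ lies in $\mathcal N$, and its singular time is $\tau^0$.
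\item If $\theta\in\Pi$ and $\im\tau^0(\theta)\leqslant d_*$, then $|\re\tau^0(\theta)|<A/8$.
\item If $\theta\in\Pi\setminus\DD(b/2)$, then $\im\tau^0(\theta)\geqslant-\varrho+3d_*$.
\end{enumerate}
Conditions (G2) and (G3) come from the uniqueness of the maximum point in Lemma \ref{lem:comb} (a). From now on, $D$ always contains the strip $\mathcal O=\{|\im t|<\varrho-d_*\}$.

\subsection{Blocks}

Let $\varepsilon>0$. Take $a\in C^\infty_c((-A/2,A/2),[0,1])$ with $a=1$ near $[-A/4,A/4]$ and $\int_{-A/2}^{A/2}(1-a)\,dt\leqslant\varepsilon$. For real $F$, consider on $[-A/2,A/2]$ the control
\begin{equation}\label{eq:swing}
V(t,x)=-k^{-2}a(t)\cos(kx+P(t)),\qquad P(t)=\bar vt+\int_{-A/2}^t(t-t')F(t')\,dt'.
\end{equation}
It takes values in $\mathcal E$, and $X=kx+P$ solves
\begin{equation}\label{eq:swing2}
\ddot X=-a(t)\sin X+F(t).
\end{equation}
A {\em block} consists of an $\varepsilon$-approximation of $\Psi_-$, then the control \eqref{eq:swing}, and then an $\varepsilon$-approximation of $\Psi_+^{-1}$. The two approximations do not depend on $F$. They are taken with $\Sigma=\overline{S_{\sigma+2b}}$ and its image under $\Psi_+$ respectively, and with a fixed large $M$. In the ideal case $\varepsilon=0$, $F=0$, the block fixes the flat curve.

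We now continue the block to initial values $y$ near $(\theta,0)$, with $\theta\in\Pi$, and to complex $F$. We put $a=1$ off the real axis and solve \eqref{eq:swing2} along a path from $-A/2$ to $A/2$ which passes below the singularity.
\begin{enumerate}[--]
\item {\em Far case: $\theta\notin\DD(b/2)$.} If $\im\tau^0(\theta)\geqslant d_*$, we use the real segment. Otherwise we use the polygon with vertices $-A/2$, $-A/4$, $\tau^0(\theta)-id_*$, $A/4$, $A/2$. By (G2) and (G3), these paths depend continuously on $\theta$, lie in $\mathcal O$, and avoid the singularities of the reference solution.
\item {\em Near case: $\theta\in\DD(2b)$.} We follow the real axis up to $t=0$, where $(s,z)$ has a value $y_0\in\mathcal N$. We say that $(y,F)$ has room $d$ if $(y_0,F)$ does. In that case we follow the keyhole of Lemma \ref{lem:passage}, and then the real axis up to $A/2$.
\end{enumerate}
We denote the resulting output of the block by $\mathcal S(y,F)$, and extend the definition by periodicity.

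\begin{Pro}\label{pro:block}
There are $\eta_2,C>0$ and a holomorphic map $W=(W^1,W^2)$ near $\overline{\DD(2b)}$, with $W^2$ nowhere zero, such that the following holds. Let $\theta\in\Pi$, $0<d\leqslant d_*$ and
\begin{align*}
\varepsilon+|y-(\theta,0)|+\|F\|_D\leqslant\eta\leqslant\eta_2.
\end{align*}
If $\theta\in\DD(b/2)$, assume that $(y,F)$ has room $d$.
\begin{enumerate}[\rm (a)]
\item If $\theta\in\DD(2b)\setminus\DD(b/2)$, then $(y,F)$ has room $d_*$ and the two definitions agree. The value $\mathcal S(y,F)$ is locally independent of $\theta$.
\item On the ball of radius $d/C$ about $(y,F)$, the map $\mathcal S$ is holomorphic and $C$-Lipschitz. In the near case so is $\tau$, and all the pairs in this ball have room $2d/3$.
\item $|\mathcal S-(\theta,0)|+|\partial_y\mathcal S-\mathsf M(\theta)|\leqslant C\eta$, where $\mathsf M=\left(\begin{smallmatrix}1&\mu\\0&1\end{smallmatrix}\right)$. In the near case $|\tau-\tau^0(\theta)|\leqslant C\eta$.
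\item In the far case $|\partial_F\mathcal S\cdot f|\leqslant C\sup_{\mathcal O}|f|$. In the near case
\begin{align*}
|\partial_F\mathcal S\cdot f-f(\tau)W(\theta)|\leqslant C\eta|f(\tau)|+C\langle f\rangle_\tau+C\sup_{\mathcal O}|f|.
\end{align*}
\end{enumerate}
\end{Pro}

\begin{proof}
Let $\theta\in\DD(2b)\setminus\DD(b/2)$. By (G3) the reference solution has room $2d_*$ in $\mathcal O$, so $(y,F)$ has room $d_*$ by Lemma \ref{lem:passage} (b). The keyhole with circle of radius $d_*/4$ is uniformly close to that of the reference solution. For the reference solution, the paths of the two cases are homotopic in $\mathcal O\setminus\{\tau^0(\theta)\}$, through a compact family of paths which are real for $|\re t|\geqslant A/4$. So (a) follows from Proposition \ref{pro:cont}.

Next consider the ideal block. Its value and its derivative at $(\theta,0)$ are holomorphic in $\theta$, so it suffices to compute them for real $\theta$. The value is $(\theta,0)$. The derivative fixes $(1,0)$ and has determinant $1$. Let $\jmath(t)=\dot Q(t+\psi(\theta))\psi'(\theta)/k$, which solves the variational equation. The vector $(0,1)$ is sent by $D\Psi_-$ to $(0,1/\jmath(-A/2))$, and the solution with this initial value is $\jmath(t)\int_{-A/2}^t\jmath^{-2}$. After $D\Psi_+^{-1}$ is applied, the first component is $\int_{-A/2}^{A/2}\jmath^{-2}=\mu(\theta)$. Thus the derivative is $\mathsf M(\theta)$.

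In the far case, (b)--(d) now follow from Proposition \ref{pro:cont} and Cauchy's estimates. In the near case, $\mathcal S$ is the composition of $\mathcal M$ with two maps defined along real time intervals. Proposition \ref{pro:cont} applies to these two maps, and Lemma \ref{lem:passage} applies to $\mathcal M$. This gives (b)--(d), where $W$ is the image of $w$ under the derivative of the second half of the ideal block.

Finally, $w$ is tangent to a level set of $\tau(\cdot,0)$, while $(\tau^0)'\neq0$. So $w$ is transversal to the reference curve at $t=0$. Hence $W$ is transversal to the flat curve, that is, $W^2\neq0$.
\end{proof}

Since $\mathcal E$ is invariant under translations, we may replace $V(t,x)$ by $V(t,x-\alpha)$, with $\alpha\in\R$. We call the result a block {\em centered at $\alpha$}. Proposition \ref{pro:block} applies to it with $\theta-\alpha$ in place of $\theta$.

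\subsection{Proof of Theorem \ref{thm:char}}

The proof has six steps.

\medskip

\noindent\textbf{Step I: The form of the control.} Choose $b'\leqslant b/2$ such that $|\tau^0+i\varrho|\leqslant d_*/4$ on $\DD(b')$. Choose real numbers
\begin{align*}
\alpha_1=\alpha_2,\quad\alpha_3=\alpha_4,\quad\dots,\quad\alpha_{2J-1}=\alpha_{2J}
\end{align*}
such that the discs $\alpha_j+\DD(b')$ cover the line $\im\theta=\sigma$ modulo $2\pi$. After decreasing $\delta$, there are smooth functions $\chi_j\geqslant0$, compactly supported in these discs and with $\chi_{2l-1}=\chi_{2l}$, such that $\chi=\sum_l\chi_{2l}$ is at most $1$ and equals $1$ for $|\im\theta-\sigma|\leqslant\delta$.

We may assume $T>2JA$. Indeed, if $V$ solves the problem for $\phi_0/\Lambda$, $\phi_1/\Lambda$ and $g$ in time $\Lambda T$, then $\Lambda^2V(\Lambda t,x)$ solves the original one. This scaling affects none of the choices made so far.

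Let $\zeta=(\zeta_1,\zeta_2)$ be a pair of trigonometric polynomials of degree at most $N$, normed by the supremum over $S_\sigma$. Define the moves
\begin{align*}
\Psi_\zeta(x,p)=\Big(x+\zeta_1(x),\frac{p+\zeta_2(x)-[\zeta_2]}{1+\zeta_1'(x)}\Big),\qquad
\Psi_{\rm fin}(x,p)=\Big(g(x),\frac{p+(\phi_1\circ g)'(x)}{g'(x)}\Big).
\end{align*}
Our control is the concatenation of
\begin{enumerate}[(i)]
\item an $\varepsilon$-approximation of the move $(x,p)\mapsto(x,p-\phi_0'(x))$;
\item the control $V=0$, for the time needed to make the total duration equal to $T$;
\item $2J$ blocks, the $j$-th one centered at $\alpha_j$ and with a real forcing $F_j$ on a domain $D_j$;
\item an $\varepsilon$-approximation of $\Psi_{\rm fin}\circ\Psi_\zeta$, whose end map we call $\Phi_\zeta$.
\end{enumerate}
In (i) and (iv) we again use $\Sigma=\overline{S_{\sigma+2b}}$ and a fixed large $M$. The unknowns are $F_1,\dots,F_{2J}$ and a real $\zeta$.

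Let $\gamma_0(\theta)$ be the image of $(\theta,\phi_0'(\theta))$ after (ii), and let $\gamma_j(\theta)$ be the output of the $j$-th continued block at $\gamma_{j-1}(\theta)$. The {\em error} is
\begin{equation}\label{eq:error}
e(\theta)=\Psi_{\rm fin}^{-1}\big(\Phi_\zeta(\gamma_{2J}(\theta))\big)+(0,[\zeta_2])-(\theta,0).
\end{equation}
These maps are holomorphic in $\theta$ where they are defined. For real $\theta$ all the paths are real, so the maps are real and describe the true flow. We extend them to $\im\theta<0$ by reflection, and make all estimates for $\im\theta\geqslant0$.

We will choose $N$ large, then $\eta$ small, and then $\varepsilon$ small. The constants $C$ below do not depend on $N,\eta,\varepsilon$ or $n$. The constants $C_N$ may depend on $N$.

\medskip

\noindent\textbf{Step II: The induction hypothesis.} Put
\begin{gather*}
r_n=\sigma+2^{-n}\delta,\qquad d_n=2^{-n}\min\{d_*/2,\kappa\delta/8\},\qquad\varepsilon_n=2^{-7n}\sqrt\varepsilon,\\
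U_j(r)=S_r\cap\big(\alpha_j+\DD(b+r-\sigma)\big).
\end{gather*}
The sets $U_j(r)$ are convex. We construct a sequence of data $(F_j,D_j,\zeta)$ which satisfy the following at stage $n$.
\begin{enumerate}[(H1)]
\item $\varepsilon+|\zeta|+\max_j\|F_j\|_{D_j}\leqslant\eta$.
\item The curves $\gamma_j$ are defined on $S_{r_n}$, and $(\gamma_{j-1}(\theta),F_j)$ has room $d_n$ for $\theta\in U_j(r_n)$.
\item The corresponding singular time $\tau_j(\theta)$ satisfies $|\tau_j'+\kappa|\leqslant\kappa/5$ on $U_j(r_n)$.
\item $|e|\leqslant\varepsilon_n$ on $S_{r_n}$.
\end{enumerate}
Under (H1) and (H2), Proposition \ref{pro:block} (c) shows by induction on $j$ that
\begin{equation}\label{eq:close}
|\gamma_j(\theta)-(\theta,0)|\leqslant C\eta,\qquad|\tau_j(\theta)-\tau^0(\theta-\alpha_j)|\leqslant C\eta\leqslant d_*/4.
\end{equation}
In particular that proposition applies to every block.

At stage $0$ we take $F_j=0$, $D_j=\CC$ and $\zeta=0$. Then everything is defined on $S_{\sigma+2\delta}$, \eqref{eq:close} holds with $\varepsilon$ in place of $\eta$, and $|e|\leqslant C\varepsilon$. By (G1) and Cauchy's estimate, $|\tau_j'+\kappa|\leqslant\kappa/10+C\varepsilon$ on $U_j(r_0)$. So (H1)--(H4) hold.

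\medskip

\noindent\textbf{Step III: The correction.} Assume (H1)--(H4) at stage $n$. Write $r=r_n$ and $r'=(r_n+r_{n+1})/2$. Let $K_N$ be the Fej\'er kernel of degree $N$ and integral $1$, and put $\beta=\int_{-\pi}^\pi|x|K_N(x)\,dx$. Then $\beta\to0$ as $N\to\infty$. Split
\begin{align*}
e=e^\flat+e^\sharp,\qquad e^\flat(\theta)=\int_{-\pi}^\pi e(\theta-x)K_N(x)\,dx.
\end{align*}
Here $e^\flat$ is a real pair of trigonometric polynomials of degree at most $N$, and $|e^\flat|\leqslant\varepsilon_n$. Cauchy's estimate for $e'$ gives
\begin{equation}\label{eq:sharp}
|e^\sharp(\theta)|\leqslant\varepsilon_n\min\Big\{2,\frac\beta{r-\im\theta}\Big\}\leqslant2\varepsilon_n\Big(\frac\beta{r-\im\theta}\Big)^{1/4}.
\end{equation}

On $\alpha_j+\DD(2b)$ define
\begin{align*}
W_j(\theta)=\mathsf M(\theta-\alpha_{2J})\cdots\mathsf M(\theta-\alpha_{j+1})\,W(\theta-\alpha_j).
\end{align*}
Since $\alpha_{2l-1}=\alpha_{2l}$, we have $\det(W_{2l-1},W_{2l})=\det(\mathsf MW,W)=\mu\,(W^2)^2\neq0$. So on $U_{2l}(r)$ we can write
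\begin{align*}
e^\sharp=c_{2l-1}W_{2l-1}+c_{2l}W_{2l},
\end{align*}
with holomorphic $c_j$ and $|c_j|\leqslant C|e^\sharp|$. Note that $\sum_j\chi_jc_jW_j=\chi e^\sharp$.

By (H3) and convexity,
\begin{equation}\label{eq:bilip}
|\tau_j(\theta')-\tau_j(\theta)+\kappa(\theta'-\theta)|\leqslant\kappa|\theta'-\theta|/5.
\end{equation}
So $\tau_j$ extends to a bi-Lipschitz map on the closure of $U_j(r)$. On $\tau_j(U_j(r))$ put $f_j^\circ=(\chi_jc_j)\circ\tau_j^{-1}$ and $\omega_j=\bar\partial f_j^\circ$, and extend both functions by zero. Define
\begin{align*}
f_j^-(t)=f_j^\circ(t)-\frac1\pi\iint_\CC\frac{\omega_j(t')}{t-t'}\,d\mathrm{Area}(t'),\qquad f_j(t)=f_j^-(t)+\overline{f_j^-(\bar t)}.
\end{align*}
The function $f_j^\circ$ is smooth off the compact set
\begin{align*}
\Gamma_j=\tau_j\big(\operatorname{supp}\chi_j\cap\{\im\theta=r\}\big).
\end{align*}
Hence $f_j$ is real and holomorphic off $\Gamma_j\cup\Gamma_j^*$, where $\Gamma_j^*$ is the mirror image of $\Gamma_j$ in the real axis. By \eqref{eq:close}, both $\Gamma_j$ and the support of $f_j^\circ$ lie in the disc $|t+i\varrho|\leqslant d_*/2$, which is at distance $d_*/2$ from $\mathcal O$.

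Since $c_j$ and $\tau_j$ are holomorphic, $|\omega_j\circ\tau_j|\leqslant C|c_j|$. So \eqref{eq:sharp} gives $\|\omega_j\|_{L^3}\leqslant C\beta^{1/4}\varepsilon_n$. By H\"older's inequality, the integral in $f_j^-$ is bounded on $\CC$ by $C\beta^{1/4}\varepsilon_n$. Therefore
\begin{equation}\label{eq:f1}
|f_j|\leqslant C\varepsilon_n,\qquad
\sup_{\mathcal O}|f_j|+\sup_{U_j(r)}|f_j\circ\tau_j-\chi_jc_j|\leqslant C\beta^{1/4}\varepsilon_n.
\end{equation}

Now let $\theta\in U_j(r')$. Suppose $t=\tau_j(\theta')$ lies in $\mathcal T(\tau_j(\theta))$, and put $\Delta=t-\tau_j(\theta)$. By \eqref{eq:bilip},
\begin{align*}
\kappa(r-\im\theta')\geqslant\kappa\im(\theta-\theta')\geqslant\im\Delta-|\Delta|/4\geqslant|\Delta|/3.
\end{align*}
So $|\Delta|^{1/4}|f_j^\circ(t)|\leqslant C\beta^{1/4}\varepsilon_n$ by \eqref{eq:sharp}, and
\begin{equation}\label{eq:f2}
\langle f_j\rangle_{\tau_j(\theta)}\leqslant C\beta^{1/4}\varepsilon_n.
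\end{equation}
If instead $\im\theta'=r$, then $-\kappa(\theta'-\theta)$ lies in the lower half-plane. By \eqref{eq:bilip}, the distance from $\tau_j(\theta')$ to $\mathcal T(\tau_j(\theta))$ is then at least
\begin{align*}
\big(2^{-1/2}-\tfrac15\big)\kappa|\theta'-\theta|\geqslant\kappa(r-r')/2\geqslant d_n.
\end{align*}
The distance from $\Gamma_j^*$ to this triangle is at least $(\varrho-d_*)/2\geqslant d_n$. We define the new domain
\begin{align*}
D_j'=\{t\in D_j:\operatorname{dist}(t,\Gamma_j\cup\Gamma_j^*)>d_n/4\}.
\end{align*}
It contains $\mathcal O$. With this domain, $(\gamma_{j-1}(\theta),F_j)$ has room $3d_n/4$ for $\theta\in U_j(r')$. By Cauchy's estimates,
\begin{equation}\label{eq:f3}
\|f_j\|_{D_j'}\leqslant C\varepsilon_nd_n^{-2}.
\end{equation}
The data at stage $n+1$ are $(F_j-f_j,\ D_j',\ \zeta-e^\flat)$.

\medskip

\noindent\textbf{Step IV: The linearized error.} Let $0\leqslant\im\theta<r'$, and let $\dot e(\theta)$ be the derivative of $e(\theta)$ with respect to $((F_j),\zeta)$ in the direction $((f_j),e^\flat)$.

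The map $(y,\zeta)\mapsto\Psi_\zeta(y)+(0,[\zeta_2])$ has, at $((\theta,0),0)$, the derivative $(\dot y,\dot\zeta)\mapsto\dot y+\dot\zeta(\theta)$. By (H1), \eqref{eq:close} and Cauchy's estimates, the derivative of the corresponding map in \eqref{eq:error} differs from this by at most $C_N\eta$. Here we use that the ball $Z'$ in Proposition \ref{pro:approx} does not depend on $\varepsilon$.

Apply Proposition \ref{pro:block} (c) and (d) to the $j$-th block, in the near case if $\theta\in U_j(r')$ and in the far case otherwise. The chain rule, \eqref{eq:f1} and \eqref{eq:f2} give
\begin{align*}
\Big|\dot e-e^\flat-\sum_j\chi_jc_jW_j\Big|\leqslant(C\beta^{1/4}+C_N\eta)\,\varepsilon_n.
\end{align*}
The sum equals $\chi e^\sharp$. Where $\chi\neq1$ we have $r-\im\theta\geqslant\delta$, so $|(1-\chi)e^\sharp|\leqslant C\beta^{1/4}\varepsilon_n$. We now fix $N$, and then $\eta$, so that
\begin{equation}\label{eq:linear}
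|\dot e-e|\leqslant2^{-8}\varepsilon_n\qquad\text{on }S_{r'}.
\end{equation}

\medskip

\noindent\textbf{Step V: Closing the induction.} Consider the data $(F_j-\vartheta f_j,\ D_j',\ \zeta-\vartheta e^\flat)$, with $\vartheta\in\CC$. We use \eqref{eq:f3} and apply Proposition \ref{pro:block} (b) to the blocks one after another. For $0\leqslant\im\theta<r'$, we find that $e(\theta)$ is defined, holomorphic in $\vartheta$ and uniformly bounded on the disc
\begin{align*}
|\vartheta|\leqslant d_n^3/(C_N\varepsilon_n).
\end{align*}
On this disc, the room for $\theta\in U_j(r')$ is at least $\frac23\cdot\frac34d_n=d_{n+1}$. If $\varepsilon$ is small, the radius exceeds $2$ for all $n$. So (H2) holds at stage $n+1$.

By Taylor's formula and \eqref{eq:linear}, the new error is at most
\begin{align*}
2^{-8}\varepsilon_n+C_N\varepsilon_n^2d_n^{-6}\leqslant\big(2^{-8}+C_N2^{-n}\sqrt\varepsilon\big)\varepsilon_n\leqslant\varepsilon_{n+1}.
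\end{align*}
This is (H4).

The quantities in (H1) increase by at most $C\varepsilon_nd_n^{-2}$. By Proposition \ref{pro:block} (b), $\tau_j$ changes by at most $C\varepsilon_nd_n^{-2}$ on $U_j(r')$. So $\tau_j'$ changes by at most $C\varepsilon_nd_n^{-3}$ on $U_j(r_{n+1})$. The sums of these increments over all stages are $O(\sqrt\varepsilon)$. In view of the values at stage $0$, (H1) and (H3) hold at stage $n+1$, provided $\varepsilon$ was fixed small enough, independently of $n$.

\medskip

\noindent\textbf{Step VI: The limit.} The forcings converge uniformly on $\mathcal O$ to real holomorphic functions, and $\zeta$ converges. The limit data define a control $V\in C_c^\infty((0,T),\mathcal E)$. By continuous dependence, $e=0$ on $\R$, that is,
\begin{align*}
x(T,\theta)=g(\theta),\qquad p(T,\theta)=\phi_1'(g(\theta))-[\zeta_2]/g'(\theta).
\end{align*}
The integral $\int_0^{2\pi}p\,\partial_\theta x\,d\theta$ is conserved by \eqref{eq:Ham}. It equals $0$ at time $0$ and $-2\pi[\zeta_2]$ at time $T$. Hence $[\zeta_2]=0$.

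It remains to check that $\partial_\theta x>0$. On a fixed complex neighborhood of $\R$ all the paths are real. There the curve is $C\eta$-close to the ideal one at the beginning of each approximation, throughout (ii), and throughout each control \eqref{eq:swing}. By Cauchy's estimates it is $C^1$-close on $\R$. In (ii) and in \eqref{eq:swing}, the ideal values of $\partial_\theta x$ are $1$ and $\dot Q\psi'/k>0$. So $\partial_\theta x>0$ during these stages, if $\eta$ was fixed small enough. Each approximation starts from a graph of slope at most $M$, and Proposition \ref{pro:approx} (b) applies to it. This completes the proof. \qed

\section{Applications to Hamilton-Jacobi equations}\label{sec:app}

\subsection{Lax-Oleinik evolution and its reachable set}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $\lambda=0$, and take the control of Theorem \ref{thm:char}. Since $\theta\mapsto x(t,\theta)$ is a diffeomorphism for every $t$, the method of characteristics gives a smooth periodic solution $u$ of \eqref{eq:HJ}, with $u(0,\cdot)=\phi_0$ and $D_xu(t,x(t,\theta))=p(t,\theta)$. Thus $u(T,\cdot)-\phi_1$ is constant. We remove this constant by adding to $V$ a function in $C_c^\infty((0,T))$, which does not change the characteristics.

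For general $\lambda$, put $\tilde t=\int_0^te^{-\lambda t'}dt'$ and $\tilde u(\tilde t,x)=e^{\lambda t}u(t,x)$. Then $u$ solves \eqref{eq:HJ} if and only if $\tilde u$ solves it with $\lambda=0$ and with the potential $e^{2\lambda t}V$. The characteristics of the two equations are the same curves. We apply the previous case with the target $e^{\lambda T}\phi_1$. This gives a smooth solution $u$ from $\phi_0$ to $\phi_1$ such that the flow of $\dot x=D_xu(t,x)$ sends $y$ to $g(y)$ in time $T$.

Finally, let $\xi$ be an absolutely continuous curve for which \eqref{eq:Cara} has a solution, with $\phi=\phi_0$. The function $m(t)=u_\xi(t)-u(t,\xi(t))$ satisfies
\begin{align*}
m(0)=0,\qquad\dot m=-\lambda m+\tfrac12|\dot\xi-D_xu(t,\xi)|^2.
\end{align*}
Hence $u_\xi(t)\geqslant u(t,\xi(t))$, with equality if and only if $\dot\xi=D_xu(\cdot,\xi)$ on $[0,t]$. So $u(t,\cdot)=\mathbf T^t_0\phi_0$, and the minimizers are exactly the characteristics.
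\end{proof}

\begin{Cor}\label{cor:sharp}
Suppose {\rm (V1)} and {\rm (V2)} are satisfied. Let $T>0$, and let $\phi_0,\phi_1\in C^2(\TT)$, one of them being analytic. There is a control with $\mathbf T^T_0\phi_0=\phi_1$ if and only if the other one is analytic too.
\end{Cor}

\begin{proof}
Sufficiency is Theorem \ref{main}. Conversely, let $\mathbf T^T_0\phi_0=\phi_1$. By \cite{CCJWY}, every $x$ is the end point of a minimizer $\xi$, which solves the Herglotz equation. Varying the two ends gives $\dot\xi(0)=\phi_0'(\xi(0))$ and $\dot\xi(T)=\phi_1'(x)$. The time-$T$ map of the Herglotz equation is an analytic diffeomorphism of $\TT\times\R$. Its inverse therefore embeds the graph of $\phi_1'$ in the graph of $\phi_0'$, and an embedding of a circle in a circle is onto. So both graphs are analytic curves. They have no vertical tangent, and hence both functions are analytic.
\end{proof}

\subsection{Burgers equation and time-periodic solutions}

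\begin{Cor}\label{cor:Burgers}
Let $T>0$, and let $v_0,v_1,\rho_0,\rho_1\in C^\omega(\TT)$ satisfy $[v_0]=[v_1]$, $[\rho_0]=[\rho_1]$ and $\rho_0,\rho_1>0$. There are $a,b\in C_c^\infty((0,T))$ such that the system
\begin{align*}
v_t+vv_x=a(t)\cos x+b(t)\sin x,\qquad\rho_t+(\rho v)_x=0
\end{align*}
has a smooth solution on $[0,T]\times\TT$ which equals $(v_0,\rho_0)$ at time $0$ and $(v_1,\rho_1)$ at time $T$.
\end{Cor}

\begin{proof}
The Galilean transformation $(x,v)\mapsto(x-[v_0]t,v-[v_0])$ preserves the form of the system. So we may assume $v_i=\phi_i'$ with $\phi_i\in C^\omega(\TT)$. Define $g\in\mathcal G^\omega$ by $\int_0^{g(y)}\rho_1=\int_0^y\rho_0$. Apply Theorem \ref{main} with $\lambda=0$ and $\mathcal K=\{1\}$, and put $v=D_xu$. The flow of $v$ at time $T$ is $g$, which carries $\rho_0$ to $\rho_1$.
\end{proof}

The two conditions on the means are necessary, since both means are conserved.

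\begin{Cor}\label{cor:periodic}
Let $\lambda\in\R$, $\phi\in C^\omega(\TT)$ and $g\in\mathcal G^\omega$. There are smooth $1$-periodic functions $a,b,c$ such that the following holds for $V=a\cos x+b\sin x+c$.
\begin{enumerate}[\rm (a)]
\item Equation \eqref{eq:HJ} has a smooth solution $u$, of period $1$ in time, with $u(0,\cdot)=\phi$.
\item The graph of $\phi'$ is invariant under the time-one map of \eqref{eq:pivot}, which acts on it as $g$.
\item If $\lambda>0$, then $\|\mathbf T^t_0\varphi-u(t,\cdot)\|_\infty\leqslant e^{-\lambda t}\|\varphi-\phi\|_\infty$ for all $\varphi\in C(\TT)$ and $t>0$.
\end{enumerate}
\end{Cor}

\begin{proof}
Apply Theorem \ref{main} with $T=1$ and $\phi_0=\phi_1=\phi$, and extend the control periodically. The characteristics extend smoothly to all times and never focus. This gives (a) and (b). By \eqref{eq:Cara}, replacing $\phi$ by $\varphi$ changes $u_\xi(t)$ by $e^{-\lambda t}(\varphi-\phi)(\xi(0))$, and (c) follows.
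\end{proof}

\appendix

\section{Classical facts on differential equations in the complex domain}\label{app:facts}

\subsection{Continuation along paths}

The following statement is a standard consequence of Gronwall's inequality, Picard's iteration and the uniqueness of analytic continuation.

\begin{Pro}\label{pro:cont}
Consider a holomorphic differential equation, and a compact continuous family of initial values and of paths of bounded length, along which the solutions can be continued. Perturb the initial values, and perturb the equation holomorphically near these solutions, by at most $\eta$. If $\eta$ is small, then the perturbed solutions can be continued along the same paths, and they differ from the original ones by $O(\eta)$, uniformly in the family. The final values depend holomorphically on the perturbation. They do not change when a path is replaced by a nearby path with the same ends. On portions of the paths which are kept fixed on the real axis, the equation need not be holomorphic in time, and the perturbation may be measured in $L^1$.
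\end{Pro}

\subsection{The rotating pendulum}

Up to a rescaling of time, $Q/2$ is Jacobi's amplitude function with modulus $\sqrt{2/3}$; see \cite[Chapter XXII]{WW}.

\begin{Pro}\label{pro:Q}
There are $A,B>0$ such that the following holds.
\begin{enumerate}[\rm (a)]
\item $Q$ is real, holomorphic and injective on $S_B$, and $Q(t+2A)=Q(t)+2\pi$. Its image is the complement of the slits $\{\pi+2\pi j+iy:\cosh y\geqslant2\}$, $j\in\Z$.
\item $Q$ extends holomorphically across the segments $iB\pm(0,A)$. It maps them into the upper slits with real part $\pm\pi$, and $\dot Q^2<0$ on them.
\item The functions $s=-2ie^{iQ/2}$ and $\dot Q$ are meromorphic on $\CC$. The zeros and poles of $s$ form the set $iB+2A\Z+2iB\Z$, and the zeros of $\dot Q$ form its translate by $A$. At $t=iB$ we have $s=0$, $\dot s=1$ and $z=-1/2$.
\end{enumerate}
\end{Pro}

\begin{proof}
The inverse of $Q$ is $\int_0^X(4+2\cos X')^{-1/2}dX'$. Follow it along the boundary of the half-strip $\{|\re X|<\pi,\ \im X>0\}$. Its increments are real on $[-\pi,\pi]$, imaginary on the vertical sides below the zeros of $4+2\cos X$, and real above them. By symmetry and the argument principle, it maps the half-strip conformally onto a rectangle with vertices $\pm A$ and $\pm A+iB$, and it sends $i\infty$ to $iB$. Schwarz reflection gives (a) and (b).

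The energy relation reads $\dot s^2=1-s^2+s^4/16$. So $s$ extends holomorphically to $iB$, with $\dot s=\pm1$ there. The sign is $+$, because $s$ is negative imaginary on $i(0,B)$. Then $z=(\dot s-1)/s^2$ tends to $-1/2$. Further reflections give the rest of (c).
\end{proof}

\section{Approximate controllability in the complex domain}\label{app:approx}

We prove Proposition \ref{pro:approx}. Call a move {\em attainable} on an open set if, on each compact subset $\mathcal C$ and for all $\varepsilon,M>0$, there is a control as in that proposition.

A locally uniform limit of attainable moves is attainable. A composition of attainable moves is attainable as well. Indeed, a move sends a real vector $(1,m)$, $|m|\leqslant M$, to a positive multiple of some $(1,m')$ with $m'$ bounded. By Cauchy's estimates so does a close approximation, and we approximate the next move with a larger $M$.

We use the {\em kick} $\mathcal I_q(x,p)=(x,p+q(x,\zeta))$, the {\em lift} $\mathcal L_h(x,p)=(h,p/\partial_xh)$, and the free motion $\mathcal D_\rho(x,p)=(x+\rho p,p)$. Every move has the form $\mathcal L_h\circ\mathcal I_q$. Below, a prime denotes $\partial_x$.

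Suppose $\mathcal I_{q_1}$ and $\mathcal I_{q_2}$ are attainable. By the same argument as for compositions, $\mathcal I_{q_2}\circ\mathcal D_\rho\circ\mathcal I_{q_1}$ can be approximated in time at most $2\rho$, with property (b), provided that at the real points
\begin{equation}\label{eq:nofocus}
1+t(m+q_1')>0\qquad\text{for }0\leqslant t\leqslant\rho,\ |m|\leqslant M.
\end{equation}

\begin{proof}[Proof of Proposition \ref{pro:approx}]
\noindent\textbf{Step I: Kicks in $\mathcal E$.} Let $f$ be a polynomial in $\zeta$ with coefficients in $\mathcal E$, and let $a\in C_c^\infty((0,1))$ have integral $1$. For the control $-\rho^{-1}a(t/\rho)f$, the end map tends to $\mathcal I_{f'}$ as $\rho\to0$, and $x_t\to x$ uniformly in $t\in[0,\rho]$. The convergence is locally uniform in the complex variables. So $\mathcal I_{f'}$ is attainable on the whole space.

\medskip

\noindent\textbf{Step II: Trigonometric kicks.} Consider the trigonometric polynomials $q$ with $[q]=0$ whose coefficients are real polynomials in $\zeta$. Let $\mathcal V$ be the set of those for which $\mathcal I_{cq}$ is attainable on the whole space for every $c\in\R$. This is a vector space. If $q\in\mathcal V$, then
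\begin{align*}
\mathcal I_{-q/\sqrt\rho}\circ\mathcal D_\rho\circ\mathcal I_{q/\sqrt\rho}\longrightarrow\mathcal I_{-qq'}\qquad(\rho\to0),
\end{align*}
and \eqref{eq:nofocus} holds for small $\rho$. Thus $\mathcal I_{-cqq'}$ is attainable for all $c\geqslant0$.

Let $\mathcal H$ consist of $0$ and of the integers $k\neq0$ such that $R(\zeta)\sin(kx+\alpha)\in\mathcal V$ for every real polynomial $R$ and every $\alpha\in\R$. By Step I, $\mathcal K\subset\mathcal H$. For nonzero $k,l\in\mathcal H$ put
\begin{align*}
q_{mn}=R\sin(kx+\alpha+m\pi/2)+\sin(lx+\alpha'+n\pi/2),\qquad0\leqslant m,n\leqslant3.
\end{align*}
Then $\sum q_{mn}^2=8R^2+8$, so $\sum q_{mn}q_{mn}'=0$. Each $q_{mn}q'_{mn}$ is thus minus the sum of the others, and so belongs to $\mathcal V$. Hence $\mathcal V$ contains
\begin{align*}
q_{00}q_{00}'-q_{20}q_{20}'=R\,\big(\cos((k-l)x+\alpha-\alpha')-\cos((k+l)x+\alpha+\alpha')\big)'.
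\end{align*}
Adding $\pi/2$ to both $\alpha$ and $\alpha'$ changes the sign of the second term only. Therefore $k\pm l\in\mathcal H$. So $\mathcal H$ is a group, and $\mathcal H=\Z$ by (V2).

\medskip

\noindent\textbf{Step III: Holomorphic kicks.} The map $x\mapsto e^{ix}$ sends $\Omega/2\pi\Z$ onto a doubly connected domain which separates $0$ from $\infty$. By Taylor expansion in $\zeta$ and Runge's theorem, every periodic holomorphic $q$ on $\Omega\times Z$ is a locally uniform limit of polynomials in $\zeta$ and $e^{\pm ix}$. If $q$ is real and $[q]=0$, we can symmetrize these polynomials and subtract their means. So $\mathcal I_q$ is attainable on $\Omega\times\CC\times Z$.

\medskip

\noindent\textbf{Step IV: Lifts with $[h-x]=0$.} Shrink $\Omega$ slightly, keeping $\Sigma$ inside, and shrink $Z$. Then $h^{-1}(\cdot,\zeta)$ is holomorphic on a fixed annulus which contains $h(\Omega,\zeta)$ for all $\zeta\in Z$. Put $q=h-x$ and $\tilde q=x-h^{-1}$, so that $\tilde q\circ h=q$. A change of variables for real $\zeta$, followed by analytic continuation, gives
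\begin{equation}\label{eq:mean}
[\tilde q]=[q(1+q')]=[q].
\end{equation}
If $[q]=0$, Step III therefore applies to both $q$ and $\tilde q$. We have
\begin{align*}
\mathcal I_{-\tilde q/\rho}\circ\mathcal D_\rho\circ\mathcal I_{q/\rho}(x,p)=\Big(h+\rho p,\ p-\frac{\tilde q(h+\rho p)-\tilde q(h)}\rho\Big)\longrightarrow\mathcal L_h(x,p).
\end{align*}
Moreover $1+t(m+q'/\rho)\geqslant\min\{1,h'\}-\rho M>0$ for small $\rho$. So $\mathcal L_h$ is attainable.

\medskip

\noindent\textbf{Step V: Rotations.} Fix a strip. Let $h_1(x)=x+\epsilon\sin x$ with $\epsilon>0$ small, so that $c=[\cos h_1]=-\epsilon/2+O(\epsilon^2)$ is not zero. For small $\alpha$ put
\begin{align*}
h_2(x)=x+\frac\alpha c\cos x,\qquad h_3=(h_2\circ h_1)^{-1}+\alpha.
\end{align*}
These three maps are close to the identity on a wider strip. Since $[h_2\circ h_1-x]=\alpha$, \eqref{eq:mean} gives $[h_3-x]=0$. So Step IV applies to all three maps, and their composition is $x\mapsto x+\alpha$. Here $\alpha$ may be a real holomorphic function of $\zeta$. By iterating, we obtain the lift of every such rotation, after shrinking $Z$.

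Finally, a general $h$ is the composition of $h-\alpha(\zeta)$ with the rotation by $\alpha(\zeta)=[h-x]$. Thus every move is attainable near $\Sigma\times\CC\times\{0\}$, on a set of the form $\Omega'\times\CC\times Z''$ which does not depend on $\varepsilon$ or $M$. This completes the proof.
\end{proof}

\end{document}
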